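\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Gluing Helicoids with an Explicit Height Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Freese's theorem that every balanced, non-degenerate configuration of helicoids is the limit of a family of embedded, screw motion invariant minimal surfaces. The height function is written down in advance, and a single holomorphic function remains to be found. The tools are Cauchy's formula, Stokes' theorem and the implicit function theorem.
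\end{abstract}

\maketitle

\section{Introduction}

This paper concerns embedded minimal surfaces in $\R^3$ that are preserved by a screw motion. After the helicoid, the best known examples are Karcher's twisted saddle towers \cite{Ka}, the surfaces with planar ends of \cite{CHK}, and the periodic genus one helicoids of \cite{WHW}. These families are observed to degenerate to parking garage structures, that is, to stacks of nearly horizontal sheets joined by helicoidal ramps.

Traizet and Weber \cite{TW} reversed this degeneration when the ramps stand in a row. Freese \cite{Fr} allowed arbitrary positions and planar ends, and obtained many new surfaces. Chen and Freese \cite{CF} then developed the link between the positions of the ramps and vortex crystals.

To our knowledge, all existing proofs use Traizet's method of opening nodes \cite{Tr1}. In \cite{Fr}, the height differential and the logarithmic differential of the Gauss map are abelian differentials on a degenerating Riemann surface, the second having poles at the zeros of the first. Their limits and periods come from general degeneration results, and each has its own period problem, in addition to the horizontal one.

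We prove the same theorem without this machinery. The simplification has three sources.
\begin{itemize}
\item We glue along the level curves of an explicit rational function $\Psi$. The height can then be taken to be exactly $\arg\Psi$. There is no vertical period problem, the zeros of the height differential are never located, and planar ends need no separate construction.
\item The only unknown function is single-valued, and it solves an equation of the form $g=m+t\,K(g)$ with $t$ small. The only periods to compute are taken over $n$ fixed loops in the plane.
\item The horizontal sections of the necks are coordinate lines. Embeddedness of the necks therefore reduces to the monotonicity of a function of one variable.
\end{itemize}
The period problem has one more real equation than non-degeneracy can solve. We show by a torque identity that this equation holds exactly.

Several ingredients have precedents. The screw symmetry exchanging the two sheets, and the idea of treating the logarithm of the Gauss map as the solution of a linear problem, are in \cite{Fr}. The scaling and the expansion of the periods go back to \cite{TW}. Da Silva and Efrati \cite{dSE} used the height $\arg\Psi$, in Andrade's representation \cite{An}, to make exact minimal multigraphs. Up to scale, their formula is \eqref{data} below without the factors $(\Psi^te^{t\varphi})^{\pm1}$, which here supply the twist and close up the necks. From Traizet's work we take the use of Weierstrass data as neck coordinates \cite{Tr1}, the use of a fixed point equation for principal parts \cite{Tr2}, and the treatment of $t\log t$ as an independent parameter. Conservation of torque is classical (see \cite{KKS}), as is its use to remove a Lagrange multiplier. No result of these papers is needed in the proof.

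\section{Main Results}

\begin{definition}
Let $n\ge2$. A configuration is a tuple $p=(p_1,\dots,p_n)$ of distinct complex numbers with charges $\ep_j=\pm1$. Put
\[
N=\sum_j\ep_j,\qquad I_j(p)=\sum_{k\ne j}\frac{\ep_k}{p_j-p_k},\qquad F_j(p)=\overline{p_j}+I_j(p).
\]
The configuration is balanced if $F=(F_1,\dots,F_n)$ vanishes at $p$. It is non-degenerate if the real derivative $DF(p):\R^{2n}\to\R^{2n}$ has rank $2n-1$.
\end{definition}

We write $\R^3=\C\times\R$ and $S_t(Z,x_3)=(e^{2\pi it}Z,\,x_3+2\pi)$.

\begin{theorem}[{\cite[Theorem 2.5]{Fr}}]\label{main}
Let $p$ be balanced and non-degenerate. For some $\delta>0$ there is a smooth family $\{M_t\}_{0<t<\delta}$ of properly embedded minimal surfaces with the following properties.
\begin{enumerate}
\item $S_t$ preserves $M_t$, and $M_t/S_t$ has genus $n-1$ and two ends. The ends are helicoidal with winding number $1+Nt$ when $N\neq0$, and planar with vertical normal when $N=0$.
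\item As $t\to0$, the translate $M_t-(p_j/\sqrt t,0)$ converges smoothly on compact sets to a helicoid of period $(0,0,2\pi)$. It is right-handed for $\ep_j=1$ and left-handed for $\ep_j=-1$.
\item Let $\mathcal M_t$ be the image of $M_t$ under $(Z,x_3)\mapsto(\sqrt t\,Z,x_3)$, and let $f(z)=\sum_j\ep_j\arg(z-p_j)$. As $t\to0$, the sets $\mathcal M_t$ converge to the union $\mathcal M_0$ of the multigraphs of $f$ and $f+\pi$ and the lines $\{p_j\}\times\R$.
\end{enumerate}
\end{theorem}

\begin{remark}
The charges are missing from $f$ in the statement printed in \cite{Fr}. They are present in Section 7 of that paper, and they are needed for consistency with (2).
\end{remark}

Section 3 sets up the Weierstrass data. Section 4 makes them symmetric across the necks, and Section 5 closes the periods. Sections 6 and 7 prove embeddedness and the three assertions.

We relabel the points so that $p_1\ne0$. The letter $q$ denotes a configuration close to $p$, and $t$ is always small, with $|Nt|<1/4$. The constants $C$ and those implied by $O(\cdot)$ do not depend on $q$ or $t$, except in expansions as $z\to\infty$, where $q$ and $t$ are fixed.

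\section{The height differential}

\subsection{Coordinates on the necks}

Set
\[
\Psi(z)=\prod_k(z-q_k)^{\ep_k},\qquad L=\frac{\Psi'}{\Psi}=\sum_k\frac{\ep_k}{z-q_k},\qquad h=\arg\Psi .
\]
The multivalued function $h$ will be the height, so $dh=\im(L\,dz)$. Near $q_j$ we use the coordinate
\[
\zeta=(\Psi/\kappa_j)^{\ep_j}=(z-q_j)+\ep_jI_j\,(z-q_j)^2+\cdots,\qquad \kappa_j=\prod_{k\ne j}(q_j-q_k)^{\ep_k},
\]
where $I_j=I_j(q)$. Denote its inverse by $z=z_j(\zeta)$. Then
\begin{equation}\label{local}
m_j:=\log z_j'=-2\ep_jI_j\,\zeta+O(\zeta^2),\qquad L\,dz=\ep_j\frac{d\zeta}{\zeta},\qquad h=\ep_j\arg\zeta+\arg\kappa_j .
\end{equation}

Fix $a>0$ so small that the following hold for all $q$ near $p$. The maps $z_j$ are injective on $\{|\zeta|\le2a\}$, with disjoint images and with $|m_j|\le1$ there, and
\[
z_j(\{|\zeta|\le a/4\})\subset\{|z-p_j|<a/2\},\qquad \{|z-p_j|\le 3a/4\}\subset D_j:=z_j(\{|\zeta|<a\}).
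\]
Let $E=\{z: |z-p_j|\ge a/2\text{ for all }j\}$. This set does not depend on $q$.

\subsection{The Weierstrass data}

For $t>0$ and a holomorphic function $\varphi$, to be chosen below, define
\begin{equation}\label{data}
\alpha=\Psi^te^{t\varphi}\,dz,\qquad \beta=\frac t4\,L^2\,\Psi^{-t}e^{-t\varphi}\,dz,\qquad\text{where }\Psi^t=|\Psi|^te^{ith}.
\end{equation}
If $dW=\alpha+\overline\beta$, then
\begin{equation}\label{imm}
X=(t^{-1/2}W,\ h)
\end{equation}
is a conformal minimal immersion. Indeed, $X$ is harmonic, $W_z\neq0$, and
\[
\langle X_z,X_z\rangle=t^{-1}W_z\overline{W_{\bar z}}+h_z^2=L^2/4+(L/2i)^2=0 .
\]
We may also write
\begin{equation}\label{gauss}
\alpha=\frac{\sqrt t}{2}\,G\,L\,dz,\qquad\beta=\frac{\sqrt t}{2}\,G^{-1}L\,dz,\qquad G=\frac{2\,\Psi^te^{t\varphi}}{\sqrt t\,L},
\end{equation}
and $-iG$ is the stereographic Gauss map. In the coordinate $\zeta$ near $q_j$,
\begin{equation}\label{Gneck}
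\ep_jG=\frac2{\sqrt t}\,\Psi^t\,\zeta\,e^{g_j},\qquad g_j=m_j+t\,\varphi\circ z_j .
\end{equation}

Call a function or form \emph{twisted} if it is $e^{ith}$ times a single-valued one. Thus $\alpha$ and $\overline\beta$ are twisted. On an annulus around $q_j$, a closed twisted form $\eta$ has exactly one twisted primitive, namely
\begin{equation}\label{prim}
\zeta\longmapsto\frac1{e^{2\pi i\ep_jt}-1}\int_\zeta^{\zeta e^{2\pi i}}\eta .
\end{equation}
Existence follows by differentiating this formula. Uniqueness holds because a nonzero constant is not twisted.

\section{The Gauss map}

Given a small radius $r_j>0$, the \emph{$j$-th neck} is the annulus $r_j^2/a<|\zeta|<a$. On it we write $\zeta=r_je^{s+i\theta}$, so that $h=\ep_j\theta+\arg\kappa_j$, and we define
\[
\sigma(s,\theta)=(-s,\ \theta+\ep_j\pi).
\]
This map sends $\zeta$ to $-r_j^2/\overline\zeta$ and $h$ to $h+\pi$. We want it to act on the surface as half of the screw motion $S_t$.

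\subsection{The unknown function}

\begin{proposition}\label{phi}
For $q$ near $p$ and small $t>0$ there are radii $r_j$ and a function $\varphi$, holomorphic outside the disks $z_j(\{|\zeta|\le r_j^2/a\})$, with the following properties.
\begin{enumerate}
\item[(a)] On each neck, $g_j\circ\sigma+\overline{g_j}$ is a real constant and $G\circ\sigma=-e^{\pi it}/\,\overline G$.
\item[(b)] $r_j/\sqrt t\to1/2$ as $t\to0$. Moreover, $|\varphi|\le C/(1+|z|)$ on $E$, and $|\varphi\circ z_j|\le C/|\zeta|$ for $r_j\le|\zeta|\le a$.
\item[(c)] $\varphi|_E$ is obtained by putting $\ell=t\log t$ in a function that depends smoothly on $(q,t,\ell)$ near $(p,0,0)$. At $t=\ell=0$ this function is
\[
\varphi_0(z)=-\sum_j\frac{\ep_j\overline{I_j}}{2(z-q_j)} .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Write $g_j=\sum_kc_{j,k}\zeta^k$ and $r_j^2=t\rho_j$. Comparing Laurent coefficients, we see that $g_j\circ\sigma+\overline{g_j}=2\re c_{j,0}$ provided that
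\begin{equation}\label{modes}
c_{j,-k}=-(-t\rho_j)^k\,\overline{c_{j,k}}\qquad(k\ge1).
\end{equation}
In that case \eqref{Gneck} gives
\[
(G\circ\sigma)\,\overline G=-e^{\pi it}\cdot\frac4t\,|\kappa_j|^{2t}\,r_j^{2+2\ep_jt}\,e^{2\re c_{j,0}} .
\]
So (a) holds if, in addition, with $\ell=t\log t$,
\begin{equation}\label{rho}
(1+\ep_jt)\log\rho_j=-\log4-\ep_j\ell-2t\log|\kappa_j|-2\re c_{j,0}.
\end{equation}

We turn these conditions into a fixed point equation. Let $t$ and $\ell$ be independent small real numbers. Let $g=(g_1,\dots,g_n)$ be any element of the real Banach space $\mathcal B$ of continuous maps $\{|\zeta|=a\}\to\C^n$. Define $c_{j,k}$ by the Fourier expansion of $g_j$, so that $|c_{j,k}|\le\|g\|a^{-k}$. Define $\rho_j$ by \eqref{rho}, and put
\[
b_j(\zeta)=\sum_{k\ge1}(-t)^{k-1}\rho_j^k\,\overline{c_{j,k}}\,\zeta^{-k},\qquad
\varphi(z)=\sum_j\frac1{2\pi i}\oint_{|\xi|=a/4}\frac{b_j(\xi)\,z_j'(\xi)}{z-z_j(\xi)}\,d\xi ,
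\]
for $z$ outside the contours. The series $b_j$ converges for $|\zeta|>|t|\rho_j/a$. It is $\rho_j$ times a power series in $t\rho_j$ whose coefficients are bounded real-linear functions of $g$, and the contours stay away from $E$. Hence the equation
\begin{equation}\label{fix}
g_j=m_j+t\,\varphi\circ z_j\quad\text{on }|\zeta|=a,\qquad j=1,\dots,n,
\end{equation}
is a smooth equation in $\mathcal B$ with parameters $(q,t,\ell)$. At $t=0$ it reads $g_j=m_j$. The implicit function theorem gives a solution that is smooth in $(q,t,\ell)$ near $(p,0,0)$.

At $t=\ell=0$ we have $c_{j,0}=0$, $\rho_j=1/4$ and, by \eqref{local}, $b_j=-\ep_j\overline{I_j}/(2\zeta)$. The residue theorem then gives $\varphi=\varphi_0$. This proves (c) and the first two claims of (b).

Now let $t>0$ and $\ell=t\log t$. Apply Cauchy's formula to the function $b_j\circ z_j^{-1}$ on $z_j(\{a/4\le|\zeta|\le2a\})$. It shows that $\varphi\circ z_j-b_j$ extends holomorphically to $|\zeta|<2a$. By the maximum principle, this difference is uniformly bounded on $|\zeta|\le a$. So $\varphi$ extends over the necks. Since $|b_j|\le C/|\zeta|$ for $|\zeta|\ge r_j$, we obtain the last claim of (b). Finally, the principal part of $m_j+t\varphi\circ z_j$ is $tb_j$, and by \eqref{fix} this is the condition \eqref{modes}.
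\end{proof}

\subsection{Symmetry of the necks}

From now on $\varphi$ and $r_j$ are those of Proposition \ref{phi}.

\begin{lemma}\label{sym}
Let $W_j$ be the twisted primitive of $\alpha+\overline\beta$ on the $j$-th neck. Then
\[
W_j\circ\sigma=e^{\pi it}\,W_j\qquad\text{and}\qquad\re\oint_{|\zeta|=r_j}W_j\,\beta=0 .
\]
\end{lemma}

\begin{proof}
Since $L\,dz=\ep_j(ds+i\,d\theta)$, we have $\sigma^*(L\,dz)=-\overline{L\,dz}$. By \eqref{gauss} and Proposition \ref{phi}(a),
\[
\sigma^*\alpha=e^{\pi it}\,\overline\beta,\qquad\sigma^*\beta=e^{-\pi it}\,\overline\alpha .
\]
So $e^{-\pi it}W_j\circ\sigma$ is also a twisted primitive of $\alpha+\overline\beta$, and it must equal $W_j$.

The form $W_j\beta$ is single-valued, and $\sigma^*(W_j\beta)=W_j\overline\alpha$. As $\sigma$ rotates the circle $|\zeta|=r_j$, the two forms have the same integral over it. Therefore
\[
2\re\oint W_j\beta=\re\oint W_j(\beta+\overline\alpha)=\frac12\oint d|W_j|^2=0 .\qedhere
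\]
\end{proof}

\section{Horizontal period problem}

We need a twisted primitive of $\alpha+\overline\beta$ on the whole domain of $\varphi$. We first find one for the modified form
\[
\eta=\alpha+\overline\beta+i\mu p_1\,\omega,\qquad\omega=\frac{t\,\Psi^t\,dz}{z-q_1},
\]
where $\mu$ is a real unknown. We then show that $\mu=0$.

Fix $z_0\in E$ and a value of $\log\Psi(z_0)$ that is continuous in $q$. Fix loops $\gamma_1,\dots,\gamma_n$ generating $\pi_1(E,z_0)$, where $\gamma_j$ has winding number $1$ about $p_j$ and $0$ about the other points. Put
\[
W(z)=z_0+\int_{z_0}^z\eta,\qquad
P_j=\frac1{2\pi i\ep_jt}\left(\int_{\gamma_j}\eta-(e^{2\pi i\ep_jt}-1)z_0\right).
\]
Continuation along $\gamma_j$ multiplies both $\eta$ and $e^{ith}$ by $e^{2\pi i\ep_jt}$. It does the same to $W$ exactly when $P_j=0$. So $W$ is twisted if all $P_j$ vanish.

\begin{proposition}\label{per}
For small $t>0$, the equations $P_1=\dots=P_n=0$ have a solution $(q,\mu)$ that is smooth in $t$ and satisfies $q=p+O(t|\log t|)$.
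\end{proposition}

\begin{proof}
We again treat $\ell$ as independent of $t$. Since $\oint dz=0$,
\[
\frac1t\int_{\gamma_j}\alpha=\int_{\gamma_j}\frac{e^{t(\log\Psi+\varphi)}-1}{t}\,dz .
\]
The forms $\beta$ and $\omega$ contain a factor $t$. Hence $P_j$ is smooth in $(q,\mu,t,\ell)$, including at $t=0$. At $t=\ell=0$, the integrals of $\alpha/t$, $\beta/t$ and $\omega/t$ over $\gamma_j$ become
\begin{equation}\label{res}
\begin{gathered}
\int_{\gamma_j}(\log\Psi+\varphi_0)\,dz=2\pi i\ep_j(z_0-q_j)-\pi i\ep_j\overline{I_j},\\
\frac14\int_{\gamma_j}L^2\,dz=\pi i\ep_jI_j,\qquad\int_{\gamma_j}\frac{dz}{z-q_1}=2\pi i\,\delta_{1j}.
\end{gathered}
\end{equation}
In the first of these we integrated $\log\Psi$ by parts. Thus
\[
P_j\big|_{t=\ell=0}=-\overline{F_j(q)}+i\ep_1\mu p_1\,\delta_{1j},
\]
which vanishes at $(q,\mu)=(p,0)$.

Restrict $q_1$ to the line $\R p_1$. This leaves $2n$ real unknowns for $2n$ real equations. Let $(\dot q,\dot\mu)$ lie in the kernel of the derivative at $(p,0)$, so that $(DF\,\dot q)_j=-i\ep_1\dot\mu\,\overline{p_1}\,\delta_{1j}$. For every $q$, the number
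\[
\sum_j\ep_jq_jF_j(q)=\sum_j\ep_j|q_j|^2+\sum_{j<k}\ep_j\ep_k
\]
is real. Differentiating its imaginary part at $p$, where $F=0$, gives $\dot\mu|p_1|^2=0$. So $\dot\mu=0$ and $\dot q\in\ker DF(p)$. Rotations preserve balance and $DF(p)$ has rank $2n-1$, so this kernel is $\R\,ip$. As $\dot q_1\in\R p_1$, we get $\dot q=0$.

The implicit function theorem now gives $(q,\mu)$ as a smooth function of $(t,\ell)$. It remains to put $\ell=t\log t$.
\end{proof}

We fix this solution, and we let $\Omega$ be the plane with the open disks $z_j(\{|\zeta|<r_j\})$ removed.

\begin{proposition}\label{mu}
For small $t>0$ we have $\mu=0$.
\end{proposition}

\begin{proof}
The form $W\beta$ is single-valued on $\Omega$. Its derivative $d(W\beta)=\overline\beta\wedge\beta$ is imaginary, so $\re(W\beta)$ is closed. (Up to a constant factor and an exact form, it is the torque about the vertical axis.)

As $z\to\infty$ we have $\eta=z^{Nt}(dz+O(|z|^{-1})|dz|)$. Integrating along rays gives
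\begin{equation}\label{inf}
W=\frac{z^{1+Nt}}{1+Nt}\,(1+o(1)),\qquad\text{so}\qquad W\beta=\left(\frac{tN^2}{4(1+Nt)}+o(1)\right)\frac{dz}z .
\end{equation}
Hence $\re\oint_{|z|=R}W\beta\to0$ as $R\to\infty$. By Stokes' theorem, $\sum_j\re\oint_{|\zeta|=r_j}W\beta=0$.

On the $j$-th neck, $W=W_j+i\mu p_1V_j$, where $V_j$ is the twisted primitive of $\omega$. The terms with $W_j$ vanish by Lemma \ref{sym}. The form $V_j\beta$ is holomorphic and single-valued, so we may move its contour to $|\zeta|=a$. We obtain
\[
\mu\cdot\re\left(ip_1\sum_j\oint_{|\zeta|=a}V_j\,\frac\beta t\right)=0 .
\]
Let $t\to0$. On these circles, with $0\le\arg\zeta\le2\pi$, formula \eqref{prim} shows that $V_j\to\ep_1\delta_{1j}$ uniformly, while $\beta/t\to L^2dz/4$. By \eqref{res} and balance, the sum tends to $\pi iI_1(p)=-\pi i\,\overline{p_1}$. So the coefficient of $\mu$ tends to $\pi|p_1|^2\neq0$.
\end{proof}

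\section{Proof of Embeddedness}

\subsection{The surface}

We now have $dW=\alpha+\overline\beta$, and $w=e^{-ith}W$ is single-valued. On the $j$-th neck $W=W_j$, so $w\circ\sigma=w$ by Lemma \ref{sym}. Let
\[
\widetilde\Sigma=\{(z,x_3)\in\Omega\times\R:\ x_3\equiv h(z)\bmod\pi\}\big/\sim ,
\]
where $(z_j(\zeta),x_3)\sim(z_j(-\zeta),x_3)$ for $|\zeta|=r_j$. Define
\[
X:\widetilde\Sigma\to\R^3,\qquad X(z,x_3)=\big(t^{-1/2}e^{itx_3}w(z),\ x_3\big),\qquad M_t=X(\widetilde\Sigma).
\]
Over the interior of $\Omega$ we have locally $x_3=h+k\pi$ for an integer $k$. There $X$ is the immersion \eqref{imm} followed by a rigid motion.

The part of $\widetilde\Sigma$ over $D_j$ is parametrized bijectively by the strip $|s|<\log(a/r_j)$, $\theta\in\R$. With $\zeta=r_je^{s+i\theta}$ and $h=\ep_j\theta+\arg\kappa_j$, the point $(s,\theta)$ corresponds to
\[
(z_j(\zeta),h)\ \text{ if }s\ge0,\qquad(z_j(-r_j^2/\overline\zeta),h)\ \text{ if }s\le0 .
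\]
Since $w\circ\sigma=w$, the map $X$ is given by \eqref{imm} on the whole strip. So $X$ is a minimal immersion of a surface without boundary, and it depends smoothly on $t$.

\subsection{Estimates}

Fix $R$ so that $|z|<R$ on all the $D_j$. Put
\[
u=\max(1,|z|/R)^{Nt},\qquad y=uz .
\]
The map $z\mapsto y$ is a homeomorphism of $\C$. It preserves $E$ and is the identity on each $D_j$.

\begin{lemma}\label{est}
For small $t$, the function $w$ is injective on $E$, and
\begin{align}
w&=z-\frac{t}{4\overline\zeta}+O(t|\log t|)&&\text{on }D_j\cap\Omega,\label{wneck}\\
|w-y|&\le C\sqrt t\,(1+|y|)&&\text{on }\Omega.\label{wall}
\end{align}
\end{lemma}

\begin{proof}
On $E$ we have $|\Psi|^t=u(1+O(t))$ and $|\varphi|+|L|\le C/(1+|z|)$. So \eqref{data} gives
\[
e^{-ith}dW=u\,(dz+O(t)|dz|).
\]
Integration gives $|w|=|W|\le Cu(1+|z|)$, and hence $|w\,dh|\le Cu|dz|$. Therefore $dw=e^{-ith}dW-itw\,dh$ also has the form $u\,(dz+O(t)|dz|)$. So does $dy$, and we conclude that
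\[
|d(w-y)|\le Ct\,|dy| .
\]
The set $E$ is the complement of disjoint round disks. Any two of its points are joined in $E$ by a path of length at most $\pi/2$ times their distance. Thus $w-y$, as a function of $y\in E$, is Lipschitz with constant $Ct$. It follows that $w$ is injective on $E$. Since $w(z_0)=z_0+O(t)$, it also follows that $|w-y|\le Ct(1+|y|)$ on $E$.

For $r_j\le|\zeta|\le a$, Proposition \ref{phi}(b) gives $t/|\zeta|^2\le C$ and
\[
|\Psi|^{\pm t}=1+O(t|\log t|),\qquad e^{\pm t\varphi}=1+O(t/|\zeta|),\qquad L^2dz=(1+O(|\zeta|))\,\frac{d\zeta}{\zeta^2}.
\]
Along a ray $\arg\zeta=\text{const}$ we have $dh=0$, so
\[
dw=e^{-ith}(\alpha+\overline\beta)=dz+\frac t4\,\frac{d\overline\zeta}{\overline\zeta^{\,2}}+O\!\left(t|\log t|+\frac t{|\zeta|}\right)|d\zeta| .
\]
Integrating inward from $|\zeta|=a$, where $w=z+O(t)$, proves \eqref{wneck}. Together with the bound on $E$, this proves \eqref{wall}.
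\end{proof}

By \eqref{wall}, the map $w:\Omega\to\C$ is proper. Since $y=z+O(t)$ on bounded sets, \eqref{wall} also shows that
\begin{equation}\label{close}
z=w(z)+O(\sqrt t)\quad\text{whenever $w(z)$ lies in a fixed bounded set.}
\end{equation}

\subsection{Injectivity}

\begin{proposition}
For small $t$, the map $X$ is a proper embedding.
\end{proposition}

\begin{proof}
The map $X$ is proper because $w$ is. Suppose that two points of $\widetilde\Sigma$, lying over $z$ and $z'$, have the same image. Then they have the same height, and $w(z)=w(z')$. If $z,z'\in E$, the points coincide by Lemma \ref{est}.

Otherwise we may assume that $|z-p_j|<a/2$. Then $w(z)$ is bounded by \eqref{wall}, and $z'=z+O(\sqrt t)$ by \eqref{close}. So both points lie in the strip over $D_j$. Having the same height, they have the same coordinate $\theta$. By \eqref{gauss} and \eqref{Gneck},
\[
\frac{\partial W}{\partial s}=\frac{\sqrt t}2\,\ep_j\left(G+\frac1{\overline G}\right)=\frac{\sqrt t}2\left(|G|+\frac1{|G|}\right)e^{i(th+\theta)}\,e^{i\im g_j}.
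\]
For $s\ge0$, Proposition \ref{phi}(b) gives $|\im g_j|\le1+C\sqrt t<\pi/2$. The same bound holds for $s\le0$, because $\im g_j$ is invariant under $\sigma$ by Proposition \ref{phi}(a). So for fixed $\theta$, the function $\re(e^{-i(th+\theta)}W)$ is strictly increasing in $s$. The two points therefore coincide.
\end{proof}

\section{The ends and the limits}

We finish the proof of Theorem \ref{main} by checking its three assertions.

\subsection{Topology and ends}

We have $X(z,x_3+2\pi)=S_tX(z,x_3)$, so $S_t$ preserves $M_t$. The quotient $M_t/S_t$ consists of two copies of $\Omega$, given by $x_3\equiv h$ and $x_3\equiv h+\pi$ modulo $2\pi$. They are glued along their $n$ boundary circles by half turns. This is an orientable surface of genus $n-1$ with two punctures.

The shift $x_3\mapsto x_3+\pi$ acts by a rigid motion and exchanges the copies, so it is enough to examine the first end. As $z\to\infty$, the function $G$ tends to $\infty$, so the normal becomes vertical. By \eqref{inf},
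\[
x_1+ix_2=\frac{z^{1+Nt}}{\sqrt t\,(1+Nt)}\,(1+o(1)),\qquad x_3=N\arg z+O(1/|z|).
\]
If $N\ne0$, the end is asymptotic to the helicoid $x_3=\frac N{1+Nt}\arg(x_1+ix_2)$. One circuit of the puncture turns $x_1+ix_2$ through the angle $2\pi(1+Nt)$, so the winding number is $1+Nt$. If $N=0$, the end is asymptotic to a horizontal plane. This proves (1).

\subsection{The helicoids}

Recall that $r_j/\sqrt t\to1/2$ and $q_j-p_j=o(\sqrt t)$. By \eqref{wneck},
\[
t^{-1/2}(w-p_j)\longrightarrow e^{i\theta}\sinh s
\]
uniformly on compact subsets of $\{s\ge0\}$. Both sides are invariant under $\sigma$, so the same holds for $s\le0$. Also $t^{-1/2}(e^{ith}-1)\to0$ for bounded $h$. Hence
\[
X(s,\theta)-(p_j/\sqrt t,\,0)\longrightarrow\big(e^{i\theta}\sinh s,\ \ep_j\theta+\arg\kappa_j(p)\big)
\]
locally uniformly. The convergence is smooth because the maps are harmonic. The limit is a helicoid of period $(0,0,2\pi)$ with the stated handedness.

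No other part of $M_t$ contributes to the limit. Indeed, a point at bounded distance from $(p_j/\sqrt t,0)$ has bounded height and satisfies $w=p_j+O(\sqrt t)$. By \eqref{close} it lies in the strip over $D_j$, with $s$ and $\theta$ bounded. This proves (2).

\subsection{The parking garage}

The set $\mathcal M_t$ consists of the points $(e^{itx_3}w(z),x_3)$ with $z\in\Omega$ and $x_3\equiv h(z)\bmod\pi$. Suppose that such points converge to $(z_*,x_*)$ as $t\to0$. Then $z\to z_*$ by \eqref{close}. Since $q\to p$, either $z_*$ is one of the $p_j$ or $x_*\equiv f(z_*)\bmod\pi$. So $(z_*,x_*)\in\mathcal M_0$.

Conversely, if $z_*$ is not one of the $p_j$, then $z_*\in\Omega$ for small $t$, and $w(z_*)\to z_*$. So every point of the two multigraphs is a limit of points of $\mathcal M_t$. The multigraphs are dense in $\mathcal M_0$, so the same is true of every point of $\mathcal M_0$. This proves (3) and completes the proof of Theorem \ref{main}. \qed

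\end{document}
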